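\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wh}{\widehat}

\title{{\huge Deformation quantization is $\Sigma^1_1$-complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
By Kontsevich's theorem, any Poisson bracket on a polynomial algebra
has a quantization, given by an explicit formula. For a general
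finitely generated commutative algebra a quantization need not exist,
and one would like a criterion for its existence. We prove that this
existence problem is $\Sigma^1_1$-complete. More precisely, a set of
natural numbers is the set of quantizable members of a polynomial
one-parameter family of Poisson brackets with integer coefficients if
and only if it is a $\Sigma^1_1$ set. In particular, no algorithm
decides quantizability. There is a finitely generated Poisson algebra
which can be quantized modulo every power of $\hbar$ and has no
quantization. There is another one which has a quantization, although
the degrees occurring in its star-products admit no computable bound.

These results follow from a universality theorem: any finite system
of polynomial difference equations with step $\hbar$ is encoded by
the quantization problem for a single Poisson algebra. The underlying
commutative algebra is a square-zero extension of a polynomial
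algebra by a free module.
\end{abstract}

\section*{Introduction}
\subsection{}
Let $k$ be a field of characteristic zero. A {\it deformation} of an
associative $k$-algebra $\Lambda$ is an $\hbar$-adically complete
$k[[\hbar]]$-algebra $\wh\Lambda$ without $\hbar$-torsion, together
with an isomorphism $\wh\Lambda/\hbar\wh\Lambda\simeq\Lambda$. A {\it
quantization} of a Poisson algebra $R$ is a deformation of $R$ in
which
$$
ab-ba\equiv\hbar\{a,b\}\pmod{\hbar^2}.
$$
A {\it quantization of order $N\ge2$} is defined in the same way,
with a free $k[\hbar]/\hbar^N$-module in place of a complete
torsion-free one.

When $R$ is a polynomial algebra, Kontsevich's formula [K97] gives a
quantization. Shoikhet [Sh] constructed one by generators and
relations, as an algebra with the Poincar\'e--Birkhoff--Witt property,
and Calaque, Felder and Rossi [CFR] proved his conjecture comparing
this algebra with the star-product algebra. Existence is also known
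for smooth affine varieties [Ye] and for affine toric varieties [Fi].
It fails in general: Mathieu [Ma] found finite-dimensional Poisson
algebras with no quantization.

The question is then which finitely generated Poisson algebras can be
quantized. The usual method is to correct the relations, or the
product, one power of $\hbar$ at a time, and to study the
obstructions. For finite-dimensional $R$ this method gives a complete
answer. Indeed, there are finitely many structure constants, and by
Greenberg's theorem [Gr] a quantization of sufficiently high order
guarantees that a quantization exists. We show that for finitely
generated algebras the method is incomplete, and we find the exact
complexity of the problem.

\subsection{}
A subset $W\subset\N=\{0,1,2,\dots\}$ is {\it arithmetical} if it is
defined by a first-order formula of arithmetic. It is a {\it
$\Sigma^1_1$ set} if it is defined by such a formula preceded by one
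existential quantifier over functions $\N\to\N$. The class
$\Sigma^1_1$ contains all arithmetical sets, in particular the halting
problem and its complement. It also contains {\it complete} sets, to
which every $\Sigma^1_1$ set reduces by a computable map. A complete
set is not arithmetical. See [Ro, Ch.~16] for these facts.

Put
$$
R_{n,r}=k[x_1,\dots,x_n,z_1,\dots,z_r]/(z_1,\dots,z_r)^2 .
$$
By a {\it family of brackets} on $R_{n,r}$ we mean a list of
polynomials in $x,z$ and a parameter $\gamma$, with integer
coefficients, one for each pair of generators, which defines a Poisson
bracket $\{\ ,\ \}_\gamma$ for every value of $\gamma$.

\begin{theorem}
\begin{itemize}
\item[(i)] Let $W\subset\N$ be a $\Sigma^1_1$ set. There are $n,r$ and
a family of brackets on $R_{n,r}$ with the following property. For
every field $k$ of characteristic zero and every $\gamma\in k$, the
bracket $\{\ ,\ \}_\gamma$ has a quantization over $k$ if and only if
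$\gamma\in W$.
\item[(ii)] Conversely, for any family of brackets, the set of
$\gamma\in\N$ for which $\{\ ,\ \}_\gamma$ has a quantization over
$\C$ is a $\Sigma^1_1$ set.
\item[(iii)] The problem whether a Poisson bracket on a finitely
presented commutative $\Q$-algebra has a quantization over $\C$ is
$\Sigma^1_1$-complete.
\end{itemize}
\end{theorem}

\subsection{}
Thus quantizability is undecidable. Moreover, it is not equivalent to
the vanishing of any sequence of computable obstructions, since such a
condition is arithmetical. In Sections 2.4 and 2.5 we obtain two more
concrete statements.

First, there is a Poisson bracket on some $R_{n,r}$ which has
quantizations of all finite orders over $\Q$, and has no quantization
over any field of characteristic zero.

Second, there is a bracket which has a quantization over $\Q$, but for
which no star-product, even with complex coefficients, satisfies a
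computable bound on the degrees of its terms. Kontsevich's formula
satisfies such a bound, whatever the values of its weights. So in the
singular case a quantization may exist without being given by any
formula of this kind.

\subsection{}
The proof has three steps.

In Sections 1.1--1.3 we attach a Poisson algebra to a noncommutative
algebra $\Lambda$ which is finite over a polynomial center. Its
quantizations give deformations of $\Lambda$ with a prescribed
first-order commutator. The rescaling of the nilradical by $\hbar$
used here is Mathieu's idea [Ma]. We recover an associative product
from the commutator of $3\times3$ matrices by a classical argument,
compare [JR].

In Sections 1.4--1.7 we choose $\Lambda$ so that these deformations
exist exactly when a given system of difference equations is solvable.
Addition and multiplication are encoded by von Staudt's configurations
of points and lines, as in the universality theorems of Mn\"ev [Mn]
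and Vakil [Va]. We pass from a diagram to a single algebra as
Gerstenhaber and Schack do [GS]. Two features are specific to our
situation. The ring of coefficients is itself deformed, and we have to
force it to remain commutative. Also, the shift operators are not put
in by hand: they arise as the holonomy around the cycles of the
diagram, and the Poisson bracket forces them to be nontrivial.

In Section 2 we write a linear difference system which is solvable
exactly when a given tree has an infinite branch. The substitution of
Euler operators into a Diophantine polynomial is a known way to obtain
undecidability for differential and difference equations, see [DL] and
[AP]. We combine it with a recursion in which each power of $\hbar$
makes one step along the tree. This is what takes the problem beyond
the arithmetical sets.

\subsection{}
Our Poisson algebras, like Mathieu's, have nilpotent elements, and the
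first step uses them in an essential way. We prove nothing about
reduced or normal Poisson varieties.

\section{The main construction}
\subsection{}
Throughout, $S=k[x_1,\dots,x_n]$ with $n\ge1$. Let $\Lambda$ be an
associative unital algebra with center $S$, such that $\Lambda/S$ is a
free $S$-module of finite rank. Let $\delta_1,\dots,\delta_n$ be
commuting $S$-linear derivations of $\Lambda$. We let them act
entrywise on $\Mat_3(\Lambda)$. The quotient
$$
M=\Mat_3(\Lambda)/S\cdot1
$$
is a Lie algebra over $S$, free of some rank $r\ge8$, and the
$\delta_i$ act on it by derivations.

Let $R(\Lambda)=S\oplus M$ be the commutative algebra in which
$M\cdot M=0$. A basis of $M$ identifies it with $R_{n,r}$. For
$f,g\in S$ and $m,m'\in M$ put
\begin{equation}\label{bracket}
\{f,g\}=0,\qquad \{f,m\}=\sum_i\frac{\partial f}{\partial
x_i}\,\delta_i(m),\qquad \{m,m'\}=[m,m'].
\end{equation}
The operators $\{f,-\}$ are commuting $S$-linear derivations of the
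Lie algebra $M$, which gives the Jacobi identity. The Leibniz rule
follows from $S$-linearity and from $M\cdot M=0$. So $R(\Lambda)$ is a
Poisson algebra.

We shall often use two standard facts. A map of complete torsion-free
$k[[\hbar]]$-modules is bijective if it is bijective modulo $\hbar$.
A finite system of orthogonal idempotents with sum $1$ lifts to any
deformation.

\subsection{}
\begin{lemma}
Let $\wh\Lambda$ be a deformation of $\Lambda$. Suppose that the
inclusion $S\subset\Lambda$ lifts to an inclusion of
$k[[\hbar]]$-algebras $S[[\hbar]]\subset\wh\Lambda$ such that
$$
[x_i,a]\equiv\hbar\,\delta_i(a)\pmod{\hbar^2}\qquad\text{for all $i$
and all }a\in\wh\Lambda .
$$
Then $R(\Lambda)$ has a quantization. The same data over
$k[\hbar]/\hbar^{N+1}$, where $N\ge2$, give a quantization of order
$N$.
\end{lemma}
\begin{proof}
Put $E=\Mat_3(\wh\Lambda)$, and consider the subalgebra
$A=S[[\hbar]]+\hbar E$. Choose a splitting
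$E=S[[\hbar]]\oplus M[[\hbar]]$ of $k[[\hbar]]$-modules. Then
$A=S[[\hbar]]\oplus\hbar M[[\hbar]]$ is complete and torsion-free. We
have $A/\hbar A=S\oplus M$, where $m\in M$ is represented by $\hbar m$.
Since $\hbar^2E\subset\hbar A$, the induced product is that of
$R(\Lambda)$. For $f,g\in S$ we have
$$
[f,g]=0,\qquad
\hbar^{-1}[f,\hbar m]\equiv\hbar\sum_i\frac{\partial f}{\partial
x_i}\delta_i(m)\pmod{\hbar A},\qquad
\hbar^{-1}[\hbar m,\hbar m']=\hbar[m,m'].
$$
These are the brackets (\ref{bracket}).

Over $k[\hbar]/\hbar^{N+1}$ define $A$ in the same way. The splitting
shows that $A/\hbar^NA$ is free over $k[\hbar]/\hbar^N$, and the same
computation applies.
\end{proof}

\subsection{From a quantization to a deformation}
In the converse statement we make no assumption on the form of the
quantization.

\begin{proposition}
Suppose that $R(\Lambda)$ has a quantization. Then there are a
deformation $\wh\Lambda$ of $\Lambda$ and a lift $\xi\in\wh\Lambda$ of
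$x_1$ such that
\begin{equation}\label{xi}
[\xi,a]\equiv\hbar\,\delta_1(a)\pmod{\hbar^2}\qquad\text{for all
}a\in\wh\Lambda .
\end{equation}
\end{proposition}
\begin{proof}
{\it Step 1.} Let $A$ be a quantization, and let $J\subset A$ be the
preimage of $M$. It is a two-sided ideal, $A/J=S$, and
$J^2\subset\hbar A\subset J$. For $m,m'\in M$ with lifts
$\tilde m,\tilde m'\in J$, denote by $\beta(m,m')\in S$ the class of
$\hbar^{-1}\tilde m\tilde m'$ modulo $J$. It does not depend on the
lifts. Reducing the identity
$(\hbar^{-1}\tilde m\tilde m')\tilde m''=\tilde m(\hbar^{-1}\tilde
m'\tilde m'')$ modulo $\hbar$, we get
$$
\beta(m,m')\,m''=\beta(m',m'')\,m .
$$
If $m\ne0$, we can take $m''$ linearly independent of $m$ over $S$.
Hence $\beta=0$, that is, $J^2\subset\hbar J$.

It follows that $E=\hbar^{-1}J$ is a subalgebra of $A[\hbar^{-1}]$
containing $A$. It is torsion-free, and it is complete because
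$\hbar A\subset J\subset A$. Its reduction $\bar E=E/\hbar E=E/J$ fits
into an exact sequence
\begin{equation}\label{ext}
0\to S\to\bar E\to M\to0,
\end{equation}
in which the map to $M$ is induced by multiplication by $\hbar$. Since
$M$ is a Poisson ideal, $[A,J]\subset\hbar J$. Thus
$[A,E]\subset\hbar E$, and $S$ is central in $\bar E$. The map
$\bar E\to M$ is a homomorphism of Lie algebras over $S$.

Choose a lift $\xi_0\in A$ of $x_1$. The operator
$\hbar^{-1}[\xi_0,-]$ induces a derivation $D$ of $\bar E$. By
(\ref{bracket}), $D$ induces $\delta_1$ on $M$.

\smallskip
{\it Step 2.} Both $\Mat_3(\Lambda)$ and $\bar E$ are free $S$-modules
of rank $r+1$. In each of them, the kernel of the trace of left
multiplication is a Lie ideal complementary to $S$, and it maps
isomorphically onto $M$. We obtain an $S$-linear isomorphism of {\it
Lie} algebras
$$
\varphi\colon\Mat_3(\Lambda)\to\bar E
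$$
which induces the identity on $S$ and on $M$. In particular, the center
of $\bar E$ is $S$. The map $D\varphi-\varphi\delta_1$ takes values in
the center $S$, so the Leibniz rule shows that
\begin{equation}\label{D}
D\varphi=\varphi\delta_1\quad\text{on commutators.}
\end{equation}

\smallskip
{\it Step 3.} Let $\s=\mathfrak{sl}_3(k)\subset\Mat_3(\Lambda)$, with
fundamental weights $\omega_1,\omega_2$. Under the adjoint action of
$\s$ we have $\Mat_3(\Lambda)=(\s\otimes\Lambda)\oplus(1\otimes\Lambda)$.
So the only highest weights occurring in $\bar E$ are $0$ and
$\omega_1+\omega_2$.

Let $B\subset\bar E$ be the unital $k$-subalgebra generated by
$\varphi(\s)$. It acts faithfully, by left multiplication, on
$\bar E\otimes_Sk(x_1,\dots,x_n)$. This is a finite-dimensional
representation of $\s$ over $k(x_1,\dots,x_n)$. Therefore
$B=\prod_\lambda\End_k(V_\lambda)$, for a finite set of irreducible
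representations $V_\lambda$. Let $\varepsilon_\lambda\in B$ be the
corresponding idempotents.

The $B$-bimodule $\varepsilon_\lambda\bar E\varepsilon_\mu$ is a direct
sum of copies of $V_\lambda\otimes V_\mu^*$. If it is nonzero, the
weight $\lambda+\mu^*$ must be $0$ or $\omega_1+\omega_2$; here $\mu^*$
is the highest weight of $V_\mu^*$. Taking $\lambda=\mu$, we see that
$\lambda\in\{0,\omega_1,\omega_2\}$. For two different weights from
this set, $\lambda+\mu^*$ is one of
$\omega_1,\omega_2,2\omega_1,2\omega_2$. So
$\varepsilon_\lambda\bar E\varepsilon_\mu=0$ for $\lambda\ne\mu$, and
the $\varepsilon_\lambda$ are central in $\bar E$. As $S$ is a domain,
only one $\lambda$ occurs. It is not $0$, because $\varphi$ is
injective.

We may assume that $\lambda=\omega_1$. Indeed, the opposite algebra
$A^{\mathrm{op}}$, with $\hbar$ replaced by $-\hbar$, is again a
quantization of $R(\Lambda)$. Passing to it replaces $\bar E$ by
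$\bar E^{\mathrm{op}}$ and $\varphi|_\s$ by $-\varphi|_\s$, and so it
replaces $V_\lambda$ by its dual.

\smallskip
{\it Step 4.} Now $\varphi|_\s$ extends to an isomorphism
$\Mat_3(k)\simeq B$. Hence $\bar E=\Mat_3(k)\otimes\Lambda'$, where
$\Lambda'$ is the centralizer of $B$. The map $\varphi$ is
$\s$-equivariant. By Schur's lemma there is an $S$-linear bijection
$\psi\colon\Lambda\to\Lambda'$ such that
$\varphi(X\otimes a)=X\otimes\psi(a)$ for $X\in\s$. The identity
$$
[e_{12}\otimes a,\ e_{23}\otimes b]=e_{13}\otimes ab
$$
shows that $\psi$ is an isomorphism of algebras. We use it to identify
$\Lambda'$ with $\Lambda$.

The space $\s\otimes\Lambda$ is spanned by commutators, so (\ref{D})
gives $D(X\otimes a)=X\otimes\delta_1(a)$ for $X\in\s$. Writing
$e_{11}\otimes a=(e_{12}\otimes a)(e_{21}\otimes1)$, we get
$D(e_{11}\otimes a)=e_{11}\otimes\delta_1(a)$.

Lift $e_{11}\otimes1$ to an idempotent $\varepsilon\in E$. Then
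$\wh\Lambda=\varepsilon E\varepsilon$ is a deformation of $\Lambda$.
Put $\xi=\varepsilon\xi_0\varepsilon$. For $a\in\wh\Lambda$ we have
$[\xi,a]=\varepsilon[\xi_0,a]\varepsilon$, and (\ref{xi}) follows.
\end{proof}

\subsection{Configurations}
We identify a linear category having finitely many objects with the
algebra formed by the direct sum of all its spaces of morphisms. After
lifting the idempotents, a deformation of this algebra is again a
category with the same objects.

Let $O$ be a commutative ring. A {\it configuration} over $O$ consists
of
\begin{itemize}
\item a finite set of {\it points} $p$, with vectors $v_p\in O^3$;
\item a finite set of {\it lines} $q$, with linear forms
$\ell_q\colon O^3\to O$;
\item a set of pairs $(p,q)$, called {\it incidences}, for which
$\ell_q(v_p)=0$.
\end{itemize}
Different points may have the same vector, and $\ell_q(v_p)$ may vanish
for a pair which is not an incidence. We require that each $v_p$ has a
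chosen coordinate equal to $1$. We also require that there are four
points $p_1,\dots,p_4$, the {\it frame}, with the vectors
$$
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1).
$$

A configuration defines an $O$-linear category. Its objects are the
points, the lines, and two more objects $o,o'$, arranged as follows:
$$
o\xrightarrow{\ \alpha_p\ }p\xrightarrow{\ \beta_p\ }o'
\xrightarrow{\ \rho_q\ }q .
$$
Every endomorphism ring is $O$. The modules $\Hom(o,p)$, $\Hom(p,o')$
and $\Hom(o',q)$ are free of rank one, on $\alpha_p$, $\beta_p$ and
$\rho_q$. Further, $\Hom(o,o')=O^3$ and $\Hom(o,q)=O$. The module
$\Hom(p,q)$ is zero if $(p,q)$ is an incidence, and otherwise it is
free on $\rho_q\beta_p$. There are no other morphisms. The remaining
compositions are
$$
\beta_p\alpha_p=v_p,\qquad \rho_qv=\ell_q(v),\qquad
(\rho_q\beta_p)\alpha_p=\ell_q(v_p).
$$
Associativity is exactly the condition imposed on the incidences.

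\begin{lemma}
Let $\wh\cC$ be a deformation of the category of a configuration over
$S$, and put $\wh O=\End_{\wh\cC}(o)$.
\begin{itemize}
\item[(i)] The vectors $v_p$ have canonical lifts $\wh v_p\in\wh O^3$.
Their coordinates are central in $\wh O$, their chosen coordinates are
$1$, and the vectors of the frame are unchanged.
\item[(ii)] The forms $\ell_q$ have lifts $\wh\ell_q$ such that
$\wh\ell_q(\wh v_p)=0$ for all incidences.
\end{itemize}
\end{lemma}
\begin{proof}
Put $O'=\End(o')$. Then $H=\Hom(o,o')$ is an $(O',\wh O)$-bimodule. Any
lift of $\alpha_p$ freely generates $\Hom(o,p)$ both as a left and as a
right module, and similarly for $\beta_p$. Let $g_p\in H$ be the
composite of such lifts. It follows that the composites passing through
$p$ form a sub-bimodule
$$
L_p=g_p\wh O=O'g_p\subset H .
$$

The elements $g_{p_1},g_{p_2},g_{p_3}$ form a basis of $H$ as a right
module, and the coordinates of $g_{p_4}$ in this basis are congruent to
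$1$ modulo $\hbar$. So $g_{p_4}=b_1+b_2+b_3$, where $b_1,b_2,b_3$ is a
right basis lifting the standard one, and $L_{p_i}=b_i\wh O$. Define
$\tau\colon O'\to\wh O$ by $zg_{p_4}=g_{p_4}\tau(z)$. This map is
surjective. Since $zb_i\in b_i\wh O$, we get $zb_i=b_i\tau(z)$ for
$i=1,2,3$.

The right module $L_p$ has a unique generator $\sum_ib_i\wh v_{p,i}$
whose chosen coordinate is $1$. Multiply this generator on the left by
$z\in O'$. The result $\sum_ib_i\tau(z)\wh v_{p,i}$ lies in $L_p$, and
its chosen coordinate is $\tau(z)$. So it equals
$\sum_ib_i\wh v_{p,i}\tau(z)$. Thus the $\wh v_{p,i}$ are central.
Another choice of $g_{p_4}$ multiplies all $b_i$ on the right by the
same unit. This conjugates the $\wh v_{p,i}$, and so does not change
them. We have proved (i).

Composition with a lift of $\rho_q$ is a map of right modules
$H\to\Hom(o,q)\simeq\wh O$ which lifts $\ell_q$. If $(p,q)$ is an
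incidence, then $\Hom(p,q)=0$ in $\wh\cC$ too, and this map vanishes on
$L_p$. This gives (ii).
\end{proof}

We need the following naturality property. Consider two configurations
over $S$, the first one without lines. A map $F$ of their sets of
points which preserves the frame, the vectors and the chosen
coordinates defines an $S$-linear functor, identical on $\Hom(o,o')$.
Suppose that $F$ lifts to a $k[[\hbar]]$-linear functor $\wh F$ between
deformations. Then $\wh F$ is an isomorphism on $\End(o)$, and
$\wh F(g_p)$ is an admissible choice of $g_{F(p)}$. Therefore
\begin{equation}\label{nat}
\wh F(\wh v_p)=\wh v_{F(p)} .
\end{equation}

\subsection{Difference equations}
Let $\sigma_i$ be the $k[[h]]$-linear automorphism of $S[[h]]$ which
replaces $x_i$ by $x_i-h$ and fixes the other variables. A {\it
difference system} $\cE$ is a finite list of equations $P_l=0$, where
each $P_l$ is a polynomial with integer coefficients in
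$x_1,\dots,x_n$, $h$, $c$ and the shifts $\sigma^\alpha u_j$
($\alpha\in\N^n$) of finitely many unknowns $u_j$. For $\gamma\in k$, a
{\it solution at $\gamma$} consists of
$$
u_j\in S[[h]],\qquad c\in\gamma+hk[[h]]
$$
satisfying the equations. A {\it solution modulo $h^N$} satisfies them
modulo $h^N$. Our universality theorem is the following.

\begin{theorem}
For every difference system $\cE$ there is a family of brackets on some
$R_{n,r}$ such that, for every field $k$ of characteristic zero and
every $\gamma\in k$:
\begin{itemize}
\item[(i)] the bracket $\{\ ,\ \}_\gamma$ has a quantization if and
only if $\cE$ has a solution at $\gamma$;
\item[(ii)] if $\cE$ has a solution at $\gamma$ modulo $h^{N+1}$, where
$N\ge2$, then $\{\ ,\ \}_\gamma$ has a quantization of order $N$.
\end{itemize}
\end{theorem}

We construct the family in Section 1.6 and prove the theorem in
Section 1.7.

\subsection{The algebra of a difference system}
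We first bring $\cE$ to a normal form. Substitute $u_j=u_j'/h$, and
multiply each equation by a power of $h$ so large that it becomes a
polynomial divisible by $h$. The new unknowns $u'_j$ range over
$hS[[h]]$. Move the monomials with negative coefficients to the other
side. Add, for all $i$, the equations
\begin{equation}\label{shifts}
\sigma_ix_i+h=x_i,\qquad \sigma_ix_j=x_j\ \ (j\ne i),\qquad
\sigma_ih=h,\qquad\sigma_ic=c .
\end{equation}
Each side of each equation is now a formal term, built from the symbols
$0,1,x_i,h,c,u_j'$ by sums, products and the $\sigma_i$. Let $T$ be the
finite set consisting of these symbols, these terms and all their
subterms.

Introduce a variable $y_t$ for each $t\in T$, with $y_0=0$ and $y_1=1$.
We call the following the {\it arithmetic relations}:
$$
y_t+y_{t'}=y_{t+t'},\qquad y_ty_{t'}=y_{t\cdot t'}
$$
for the sums and products in $T$, and $y_t+y_0=y_{t'}$ for each
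equation $t=t'$. The {\it shift relations} are
$\sigma_i(y_t)=y_{\sigma_it}$, for $\sigma_it\in T$.

Suppose we are given a commutative ring $O$, automorphisms
$\sigma_1,\dots,\sigma_n$ of $O$, and elements $y_t\in O$ satisfying
all these relations. Consider the following configuration. Its points
are $p_1$, $p_2$, a point $p_5$ with the vector $(1,1,0)$, and points
$Q(t,t')$ with the vectors $(y_t,y_{t'},1)$, for all $t,t'\in T$. The
frame is completed by $p_3=Q(0,0)$ and $p_4=Q(1,1)$. The chosen
coordinate is the first one for $p_5$ and the last one for $Q(t,t')$.
The lines and the incidences are listed in the table.
$$
\begin{array}{l|l|l}
\text{line}&\text{linear form}&\text{incident points}\\ \hline
\text{at infinity}&(0,0,1)&p_1,\ p_2,\ p_5\\
\text{diagonal}&(1,-1,0)&p_5\text{ and all }Q(t,t)\\
\text{vertical, for }t\in T&(1,0,-y_t)&p_2\text{ and all }Q(t,t')\\
\text{horizontal, for }t\in T&(0,1,-y_t)&p_1\text{ and all }Q(t',t)\\
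\text{for a relation }y_a+y_b=y_d&(-1,1,-y_a)&p_5,\ Q(0,a),\ Q(b,d)\\
\text{for a relation }y_ay_b=y_d&(-y_a,1,0)&Q(0,0),\ Q(1,a),\ Q(b,d)
\end{array}
$$
Let $\cC$ be the category of this configuration.

For each $i$, let $\cK_i$ be the category of the configuration without
lines whose points are the frame and one point $p(t)$, with the vector
$(y_t,y_t,1)$ and the last coordinate chosen, for each $t$ such that
$\sigma_it\in T$. There are two functors $F_i,G_i\colon\cK_i\to\cC$
preserving $o$, $o'$ and the frame. The functor $F_i$ is $O$-linear and
sends $p(t)$ to $Q(t,t)$. The functor $G_i$ applies $\sigma_i$ to all
coefficients and sends $p(t)$ to $Q(\sigma_it,\sigma_it)$. It is well
defined because of the shift relations. Take three copies of each
$\cK_i$, and form the $n$ cycles
\begin{equation}\label{cycle}
\cC\xleftarrow{\ F_i\ }\cK_i'\xrightarrow{\ \mathrm{id}\ }\cK_i
\xleftarrow{\ \mathrm{id}\ }\cK_i''\xrightarrow{\ G_i\ }\cC ,
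\end{equation}
in which $\cC$ is one and the same category everywhere.

We glue this diagram into one category $\Lambda(O,\sigma,y)$. Start
with the disjoint union of $\cC$ and all $\cK_i,\cK_i',\cK_i''$, which
we call the blocks. For each arrow $\Phi\colon\mathcal A\to\mathcal B$
of (\ref{cycle}), and for objects $a\in\mathcal A$, $b\in\mathcal B$,
put
\begin{equation}\label{glue}
\Hom(a,b)=\Hom_{\mathcal B}(\Phi a,b)\cdot\iota_a,\qquad
\iota_{a'}f=\Phi(f)\,\iota_a\quad\text{for }f\colon a\to a' .
\end{equation}
Here $\iota_a\colon a\to\Phi a$ is a formal symbol, depending also on
$\Phi$. There are no other morphisms between different blocks. No two
arrows of (\ref{cycle}) are composable, so this defines a category.

Now fix $\gamma\in k$. Let $\bar y_t\in S$ be the value of the term $t$
for
$$
h=0,\qquad c=\gamma,\qquad u_j'=0,\qquad\sigma_i=\mathrm{id}.
$$
These values satisfy (\ref{shifts}). They satisfy the other equations
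because both sides are divisible by $h$. So we can put
$$
\Lambda_\gamma=\Lambda(S,\mathrm{id},\bar y).
$$
This is an $S$-algebra. All its modules of morphisms are free, and
$\Lambda_\gamma/S$ is free of finite rank. Every endomorphism ring is
$S$, and any two objects are joined by a chain of nonzero modules of
morphisms. Hence the center of $\Lambda_\gamma$ is $S$.

Let $\delta_i$ be the identity on the morphisms from $\cK_i''$ to
$\cC$, and zero on all other modules of morphisms. The $\delta_i$ are
commuting $S$-linear derivations. So Section 1.1 gives a Poisson
algebra $R(\Lambda_\gamma)$. In the evident bases, the structure
constants of $\Lambda_\gamma$ are polynomials in $x$ and $\gamma$ with
integer coefficients, and the rank does not depend on $\gamma$. Thus
the $R(\Lambda_\gamma)$ form a family of brackets on one algebra
$R_{n,r}$.

\subsection{Proof of Theorem 1.5}
Suppose that $\cE$ has a solution at $\gamma$. Put $h=\hbar$, and let
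$y_t\in S[[\hbar]]$ be the value of the term $t$ on this solution. Then
$y_t\equiv\bar y_t$ modulo $\hbar$, and $\Lambda(S[[\hbar]],\sigma,y)$
is a deformation of $\Lambda_\gamma$. Embed $S[[\hbar]]$ diagonally
into the sum of the endomorphism rings. By (\ref{glue}), for a morphism
$a$ from $\cK_j''$ to $\cC$ we have
$$
[x_i,a]=(x_i-\sigma_jx_i)\,a .
$$
This is $\hbar a$ if $i=j$, and $0$ otherwise. All other morphisms
commute with $x_i$. So Lemma 1.2 gives a quantization. For a solution
modulo $h^{N+1}$ we argue in the same way with
$O=S[\hbar]/\hbar^{N+1}$. This proves (ii) and one half of (i).

Conversely, suppose that $R(\Lambda_\gamma)$ has a quantization. Let
$\wh\Lambda$ and $\xi$ be given by Proposition 1.3. We regard
$\wh\Lambda$ as a category. Its full subcategories corresponding to the
blocks are deformations of the blocks.

\smallskip
{\it The arithmetic relations.} Apply Lemma 1.4 to the deformation of
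$\cC$. Let $y_t\in\wh O$ be the first coordinate of the lifted vector
of $Q(t,t)$. It is central, it lifts $\bar y_t$, and $y_0=0$, $y_1=1$.
The assignment $x_i\mapsto y_{x_i}$ defines a homomorphism
$S[[\hbar]]\to\wh O$ which is bijective modulo $\hbar$. So it is an
isomorphism. We identify $\wh O$ with $S[[\hbar]]$ in this way. In
particular, $\wh O$ is commutative.

Rescale each lifted linear form so that the entry $1$ shown in the
table remains $1$. The frame determines the line at infinity and the
diagonal. Hence $p_5$ has the vector $(1,1,0)$, and $Q(t,t)$ has the
vector $(y_t,y_t,1)$. The points $p_1$, $p_2$ and $Q(t,t)$ now
determine the horizontal and the vertical lines. It follows that
$Q(t,t')$ has the vector $(y_t,y_{t'},1)$. In each of the last two rows
of the table, the first two incidences force the linear form to be the
one shown, and the third incidence is then the corresponding relation.
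So the $y_t$ satisfy the arithmetic relations.

\smallskip
{\it The shift relations.} For each arrow
$\Phi\colon\mathcal A\to\mathcal B$ of (\ref{cycle}) choose lifts
$\wh\iota_a$ of the $\iota_a$. For $b\in\mathcal B$, composition with
$\wh\iota_a$ is a map $\Hom(\Phi a,b)\to\Hom(a,b)$ which is bijective
modulo $\hbar$, and hence bijective. Therefore the rule
$$
\wh\Phi(f)\,\wh\iota_a=\wh\iota_{a'}f
$$
defines a $k[[\hbar]]$-linear functor $\wh\Phi$ lifting $\Phi$. Each
$\wh\Phi$ is an isomorphism on the endomorphism rings of $o$. Going
along the $i$-th cycle (\ref{cycle}) from left to right, we obtain a
$k[[\hbar]]$-linear automorphism $\wh\sigma_i$ of $\wh O$, which is the
identity modulo $\hbar$. Applying (\ref{nat}) four times, we find
$$
\wh\sigma_i(y_t)=y_{\sigma_it}\qquad\text{whenever }\sigma_it\in T .
$$
By induction on $t$, the element $y_t$ is the value of the term $t$
when $h$, $c$, $u_j'$ and $\sigma_i$ are interpreted as $y_h$, $y_c$,
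$y_{u_j'}$ and $\wh\sigma_i$. All our equations hold in this
interpretation. In particular, by (\ref{shifts}), $\wh\sigma_i$ is the
substitution $x_i\mapsto x_i-y_h$, and it fixes $y_h$ and $y_c$.

\smallskip
{\it The step.} It remains to show that $y_h$ is a uniformizer of
$k[[\hbar]]$. Here we use $\xi$. Its component $\xi_a\in\End(a)$ at an
object $a$ is a lift of $x_1$. Applying (\ref{xi}) to $\wh\iota_a$, we
get
$$
\xi_{\Phi a}-\wh\Phi(\xi_a)\equiv
\begin{cases}\hbar&\text{if }\Phi=G_1,\\0&\text{otherwise}\end{cases}
\pmod{\hbar^2}.
$$
So $\wh\sigma_1(\xi_o)\equiv\xi_o-\hbar$ modulo $\hbar^2$, where $o$ is
the object of $\cC$. The difference $x_1-\xi_o$ is divisible by
$\hbar$, and hence it is fixed by $\wh\sigma_1$ modulo $\hbar^2$. We
conclude that
$$
y_h=x_1-\wh\sigma_1(x_1)\equiv\hbar\pmod{\hbar^2}.
$$

An element $f=\sum_m\hbar^mf_m\in S[[\hbar]]$ fixed by all
$\wh\sigma_i$ lies in $k[[\hbar]]$. Indeed, if $f_m$ is the first
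nonconstant coefficient, then
\begin{equation}\label{inv}
\wh\sigma_i(f)-f\equiv-\hbar^{m+1}\,\partial f_m/\partial
x_i\pmod{\hbar^{m+2}},
\end{equation}
and this is nonzero for some $i$. Thus $h=y_h$ is a uniformizer of
$k[[\hbar]]$, we have $\wh O=S[[h]]$, and the $\wh\sigma_i$ are the
standard shifts of Section 1.5. Moreover, $y_c\in\gamma+hk[[h]]$ and
$y_{u_j'}\in hS[[h]]$. So $c=y_c$ and $u_j=y_{u_j'}/h$ form a solution
of $\cE$ at $\gamma$. \qed

\begin{remark}
Let $X$ be an affine scheme of finite type over $\Q$. Take for $\cE$
its equations, together with $\sigma_iu_j=u_j$. By Theorem 1.5 we get a
Poisson algebra over $\Q$ which can be quantized over $k$ exactly when
$X$ has a $k$-point.
\end{remark}

\section{Applications to the existence problem}
\subsection{}
We use two theorems from logic. A {\it tree} is a nonempty set of
finite sequences of natural numbers which is closed under taking
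initial segments. We number all finite sequences computably by $\N$, so
that the empty sequence, the root, has the number $0$. A pair $(a,b)$
is an {\it edge} of a tree if both nodes belong to it and $b$ extends
$a$ by one entry.

\smallskip
{\it Kleene's normal form} [Ro, Ch.~16]. For every $\Sigma^1_1$ set $W$
there is a sequence of trees $\cT_e$, $e\in\N$, such that the relation
$a\in\cT_e$ is decidable, and $e\in W$ if and only if $\cT_e$ has an
infinite branch.

\smallskip
{\it The Davis--Putnam--Robinson--Matiyasevich theorem} [Mat]. Every
recursively enumerable subset of $\N^3$ is the projection of the set of
zeros in $\N^n$ of a polynomial with integer coefficients, for some
$n\ge3$.

\smallskip
Fix any sequence of trees $\cT_e$ for which the relation $a\in\cT_e$ is
decidable. By the second theorem there is a polynomial $P$ over $\Z$
such that
\begin{equation}\label{P}
(a,b)\text{ is an edge of }\cT_e\iff P(a,b,e,\alpha_4,\dots,\alpha_n)=0
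\text{ for some }\alpha_4,\dots,\alpha_n\in\N .
\end{equation}

\subsection{A lemma}
Consider the commuting operators $\theta_i=h^{-1}x_i(1-\sigma_i)$ on
$S[[h]]$, and the following equations in the unknowns $w,u,f_j,g_j$:
\begin{gather}
P(\theta_1,\dots,\theta_n)\,w=0,\qquad\theta_3w=cw,\label{sys1}\\
\sigma_1u=\sigma_2u,\qquad w-1-hu=\sum_{j\ne1}(x_j-1)f_j,\qquad
w-u=\sum_{j\ne2}(x_j-1)g_j .\label{sys2}
\end{gather}
After multiplication of (\ref{sys1}) by a power of $h$, they form a
difference system in the sense of Section 1.5.

\begin{lemma}
\begin{itemize}
\item[(i)] This system has a solution at $\gamma\in k$ if and only if
$\gamma\in\N$ and $\cT_\gamma$ has an infinite branch.
\item[(ii)] If $\cT_e$ has a path of $N$ edges starting at the root,
then the system has a solution at $e$ modulo $h^N$.
\end{itemize}
\end{lemma}
\begin{proof}
We claim that, for a given $w$, the equations (\ref{sys2}) can be
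solved if and only if
\begin{equation}\label{marg}
w(s,1,1,\dots,1)=1+h\,w(1,s,1,\dots,1)\qquad\text{in }k[s][[h]].
\end{equation}
Indeed, the argument of (\ref{inv}) shows that $\sigma_1u=\sigma_2u$
exactly when $u$ depends on $x_1,x_2$ only through $x_1+x_2$. In this
case $u(s,1,1,\dots,1)=u(1,s,1,\dots,1)$, and the last two equations in
(\ref{sys2}) give (\ref{marg}). Conversely, if (\ref{marg}) holds, take
$u=w(1,x_1+x_2-1,1,\dots,1)$, and find $f_j,g_j$ separately for each
power of $h$. The converse also works modulo $h^N$.

Put $s^{(m)}=s(s-h)\cdots(s-(m-1)h)$, and
$x^{(\alpha)}=\prod_ix_i^{(\alpha_i)}$ for $\alpha\in\N^n$. These
elements reduce to the monomials modulo $h$. So every $w\in S[[h]]$ has
a unique expansion
$$
w=\sum_\alpha w_\alpha x^{(\alpha)},\qquad w_\alpha\in k[[h]],\quad
w_\alpha\to0\ \ h\text{-adically}.
$$
One checks that $\theta_ix^{(\alpha)}=\alpha_ix^{(\alpha)}$. Hence
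(\ref{sys1}) says that $w_\alpha=0$ unless $P(\alpha)=0$ and
$\alpha_3=c$.

Let $\lambda_m$ be the value of $s^{(m)}$ at $s=1$. It is a unit of
$k[[h]]$, and $\lambda_0=1$. Put
$$
\psi(a,b)=\sum_{\alpha_1=a,\ \alpha_2=b}w_\alpha\,
\lambda_{\alpha_1}\cdots\lambda_{\alpha_n}.
$$
Compare the coefficients of $s^{(a)}$ in (\ref{marg}), and multiply by
$\lambda_a$. We see that (\ref{marg}) is equivalent to
\begin{equation}\label{flow}
\sum_b\psi(a,b)=h\sum_{a'}\psi(a',a)+
\begin{cases}1&\text{if }a=0,\\0&\text{if }a\ne0.\end{cases}
\end{equation}

Suppose that there is a solution at $\gamma$. By (\ref{marg}) we have
$w\ne0$. So $c$ is a natural number, and $c=\gamma$. By (\ref{P}), the
function $\psi$ is supported on the edges of $\cT_\gamma$. The root has
no incoming edge, so (\ref{flow}) gives an edge $(0,a_1)$ with
$\psi(0,a_1)\ne0$. Any other node has exactly one incoming edge. Hence,
if $\psi(a_{m-1},a_m)\ne0$, then
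$$
\sum_b\psi(a_m,b)=h\,\psi(a_{m-1},a_m)\ne0,
$$
and there is an edge $(a_m,a_{m+1})$ with $\psi(a_m,a_{m+1})\ne0$. We
obtain an infinite branch.

Conversely, let $0=a_0,a_1,a_2,\dots$ be an infinite branch of $\cT_e$.
For each $m\ge0$ choose a zero $\alpha(m)\in\N^n$ of $P$ beginning with
$(a_m,a_{m+1},e)$. Put $c=e$ and
$$
w=\sum_{m\ge0}\frac{h^m\,x^{(\alpha(m))}}
{\lambda_{\alpha(m)_1}\cdots\lambda_{\alpha(m)_n}} .
$$
Then (\ref{sys1}) holds. We have $\psi(a_m,a_{m+1})=h^m$, and $\psi$
vanishes on all other pairs, so (\ref{flow}) holds too. This proves
(i). For a path of $N$ edges take the sum over $m<N$. Then (\ref{flow})
fails only at $a=a_N$, where the error is $h^N$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem 0.2}
Let $W$ be a $\Sigma^1_1$ set. Choose the trees $\cT_e$ by Kleene's
normal form, and apply Theorem 1.5 to the system (\ref{sys1}),
(\ref{sys2}). By Lemma 2.2(i), the resulting bracket
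$\{\ ,\ \}_\gamma$ has a quantization exactly when $\gamma\in W$. This
is statement (i).

We turn to the upper bound. Let $R$ be a finitely presented commutative
$\Q$-algebra with a Poisson bracket. Using a Gr\"obner basis, we can
compute a basis $m_1,m_2,\dots$ of $R$ consisting of monomials, listed
in order of nondecreasing degree, and the structure constants of the
product and the bracket in this basis. Any quantization over $\C$ can
be written as a star-product
$$
f\star g=fg+\hbar B_1(f,g)+\hbar^2B_2(f,g)+\dots
$$
on $(R\otimes\C)[[\hbar]]$. Conversely, an associative star-product
with $B_1(f,g)-B_1(g,f)=\{f,g\}$ is a quantization; its unit is
obtained by lifting the idempotent $1$. We say that $\star$ is {\it
bounded by} a function $b\colon\N^3\to\N$ if each $B_l(m_i,m_j)$ is a
linear combination of the $m_\nu$ with $\nu\le b(l,i,j)$. Every
star-product is bounded by some function.

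For a given $b$, the coefficients of the star-products bounded by $b$
are the solutions of a countable system of polynomial equations over
$\Q$ in countably many unknowns. This system can be listed effectively
from $R$ and $b$. Denote by $\mathrm{Cons}(R,b)$ the statement that
each finite part of it has a complex solution. For a given finite part
this is decidable, so $\mathrm{Cons}(R,b)$ is an arithmetical condition
on $R$ and $b$.

The condition $\mathrm{Cons}(R,b)$ holds if and only if there is a
star-product bounded by $b$. Indeed, it says that the equations
generate a proper ideal. The residue field of a maximal ideal
containing them has at most countable dimension over $\C$, and so it is
$\C$. Consequently,
\begin{equation}\label{upper}
R\text{ has a quantization over }\C\iff\mathrm{Cons}(R,b)\text{ holds
for some }b .
\end{equation}
The right-hand side is a $\Sigma^1_1$ condition. This gives (ii). By
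(i), every $\Sigma^1_1$ set reduces to this condition by the computable
map $e\mapsto(R_{n,r},\{\ ,\ \}_e)$. This gives (iii). \qed

\subsection{}
\begin{corollary}
There is a Poisson bracket with integer coefficients on some $R_{n,r}$
which has a quantization of every finite order over $\Q$, and has no
quantization over any field of characteristic zero.
\end{corollary}
\begin{proof}
Let every $\cT_e$ be the tree of strictly decreasing sequences of
natural numbers. It has arbitrarily long paths from the root and no
infinite branch. Apply Lemma 2.2 and Theorem 1.5 with $\gamma=0$.
\end{proof}

\subsection{}
\begin{corollary}
There is a Poisson bracket with integer coefficients on some $R_{n,r}$
which has a quantization over $\Q$, and none of whose star-products
over $\C$ is bounded by a computable function.
\end{corollary}
\begin{proof}
Apply Theorem 0.2(i) to a $\Sigma^1_1$-complete set $W$, and put
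$R_e=(R_{n,r},\{\ ,\ \}_e)$. Let $W_0$ be the set of $e\in\N$ for which
$R_e$ has a star-product over $\C$ bounded by a computable function.
Then $W_0\subset W$. By Section 2.3, $e\in W_0$ if and only if there is
a program which computes an everywhere defined function $b$ satisfying
$\mathrm{Cons}(R_e,b)$. So $W_0$ is arithmetical, while $W$ is not. Any
$e\in W\setminus W_0$ gives the required bracket.
\end{proof}

\begin{thebibliography}{CFR}
\bibitem[AP]{AP} S.~A.~Abramov, M.~Petkov\v sek, On polynomial
solutions of linear partial differential and ($q$-)difference
equations, in: {\it Computer Algebra in Scientific Computing}, Lecture
Notes in Comput. Sci. 7442, Springer, 2012, 1--11.

\bibitem[CFR]{CFR} D.~Calaque, G.~Felder, C.~A.~Rossi, Deformation
quantization with generators and relations, {\it J. Algebra} 337
(2011), 1--12.

\bibitem[DL]{DL} J.~Denef, L.~Lipshitz, Power series solutions of
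algebraic differential equations, {\it Math. Ann.} 267 (1984),
213--238.

\bibitem[Fi]{Fi} M.~Filip, Hochschild cohomology and deformation
quantization of affine toric varieties, {\it J. Algebra} 508 (2018),
188--214.

\bibitem[GS]{GS} M.~Gerstenhaber, S.~D.~Schack, On the deformation of
algebra morphisms and diagrams, {\it Trans. Amer. Math. Soc.} 279
(1983), 1--50.

\bibitem[Gr]{Gr} M.~J.~Greenberg, Rational points in Henselian discrete
valuation rings, {\it Publ. Math. IH\'ES} 31 (1966), 59--64.

\bibitem[JR]{JR} N.~Jacobson, C.~E.~Rickart, Jordan homomorphisms of
rings, {\it Trans. Amer. Math. Soc.} 69 (1950), 479--502.

\bibitem[K97]{K97} M.~Kontsevich, Deformation quantization of Poisson
manifolds, {\it Lett. Math. Phys.} 66 (2003), 157--216;
q-alg/9709040.

\bibitem[Ma]{Ma} O.~Mathieu, Homologies associated with Poisson
structures, in: {\it Deformation Theory and Symplectic Geometry
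(Ascona, 1996)}, Kluwer, 1997, 177--199.

\bibitem[Mat]{Mat} Yu.~V.~Matiyasevich, {\it Hilbert's Tenth Problem},
MIT Press, 1993.

\bibitem[Mn]{Mn} N.~E.~Mn\"ev, The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[Ro]{Ro} H.~Rogers, {\it Theory of Recursive Functions and
Effective Computability}, McGraw-Hill, 1967.

\bibitem[Sh]{Sh} B.~Shoikhet, Kontsevich formality and PBW algebras,
arXiv preprint, August 2007.

\bibitem[Va]{Va} R.~Vakil, Murphy's law in algebraic geometry:
badly-behaved deformation spaces, {\it Invent. Math.} 164 (2006),
569--590.

\bibitem[Ye]{Ye} A.~Yekutieli, Deformation quantization in algebraic
geometry, {\it Adv. Math.} 198 (2005), 383--432.
\end{thebibliography}

\end{document}
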